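# Low-redundancy phase retrieval from one linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodmann and Hammen proved that a polynomial of degree less than $d$ with no zero on the unit circle can be recovered stably from $8d-4$ intensity measurements. We give a short, self-contained proof. The measurements determine the coefficients of a linear equation whose only solutions are the multiples of the signal, and we solve this equation by least squares. The proof gives an explicit error bound at every noise level. With a non-explicit constant, it also covers polynomials with zeros on the circle. A difference version of the equation proves their other theorem, that $4d-4$ point intensities determine the polynomial, and gives stable recovery from those measurements too.

## 1. Introduction

Fix $d\ge2$, and put
$$N=2d-1,\qquad \omega=e^{2\pi i/N},\qquad \nu=e^{2\pi i/3}.$$
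Let $P$ be the space of complex polynomials of degree less than $d$. We write $\|\cdot\|$ for the $L^2$ norm on the unit circle $\mathbb T$ with normalized arc length. On $P$, this is the Euclidean norm of the coefficient vector. Errors are measured by
$$\operatorname{dist}(g,f)=\min_{|c|=1}\|g-cf\|.$$

### 1.1 The theorems of Bodmann and Hammen

The stability theorem of [BH] concerns the $8d-4$ real numbers
$$
y_{l,0}=|f(\omega^l)|^2+\epsilon_{l,0},\qquad
y_{l,j}=|f(\omega^l)+\nu^jf'(\omega^l)|^2+\epsilon_{l,j}, \tag{1}
$$
where $f\in P$, $0\le l<N$, $1\le j\le3$, and every error has absolute value at most $\epsilon$.

**Stability** [BH, Theorem 3.6 and Corollary 3.7]. Suppose that $0<m\le|f|\le M$ and $|f'|\le M'$ on $\mathbb T$, and that
$$
\epsilon<\frac{\beta m^2}{(2d-1)d},\qquad \beta^{-1}=1+2\Bigl(1+\frac{(d-1)M+M'}{m}\Bigr).
$$
Then from (1) one can recover the coefficients of $f$, up to a common unimodular factor, with error $O(\epsilon)$.

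The paper's other theorem uses a second circle. Let $\phi(w)=(w-\omega)/(w-1)$. For real $\alpha\notin\pi\mathbb Z$, the set
$$S_\alpha=\phi(e^{i\alpha}\mathbb R)\cup\{1\}$$
is a circle through $1$ and $\omega$.

**Injectivity** [BH, Theorem 2.3]. If $\alpha\notin\pi\mathbb Q$, then the $4d-4$ values of $|f|^2$ at $N$ equally spaced points of $S_\alpha$ and at $\omega^2,\dots,\omega^{N-1}$ determine $f\in P$ up to a unimodular factor.

### 1.2 Results

Given the data (1), let $\tilde A,\tilde B$ be the trigonometric polynomials of degree less than $d$ with
$$
\tilde A(\omega^l)=y_{l,0},\qquad \tilde B(\omega^l)=\frac13\sum_{j=1}^3\nu^{-j}y_{l,j}.
$$
Our estimate of $f$ is $\hat f=su$, where
$$
u\in\operatorname*{arg\,min}_{g\in P,\ \|g\|=1}\|\tilde Ag'-\tilde Bg\|,
\qquad
s=\sqrt{\max\Bigl(0,\ \frac1N\sum_l y_{l,0}\Bigr)}. \tag{2}
$$
Thus $u$ is a right singular vector for the smallest singular value of a $(3d-2)\times d$ matrix. Any minimizer may be used.

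**Theorem 1.** *Let $f\in P$ be nonzero, and let $\epsilon\ge0$ be arbitrary.*

*(a) If $0<m\le|f|\le M$ on $\mathbb T$, then*
$$\operatorname{dist}(\hat f,f)\le \frac{4d^{3/2}M^2}{m^3}\,\epsilon .$$

*(b) With no further assumption on $f$, we have $\operatorname{dist}(\hat f,f)\le C_d\,\epsilon/\|f\|$, where $C_d$ depends only on $d$.*

The norm bounds every coefficient, so part (a) contains the stability theorem of [BH].

**Theorem 2.** *Suppose that $\alpha\notin\pi\mathbb Z$ and*
$$k(\alpha-\pi/N)\notin\pi\mathbb Z\qquad(1\le k<d). \tag{3}$$
*Measure $|f|^2$ at any $N$ distinct points of $S_\alpha$ and at $\omega^2,\dots,\omega^{N-1}$.*

*(a) These $4d-4$ numbers determine $f\in P$ up to a unimodular factor.*

*(b) If $f\ne0$ and each number has error at most $\epsilon$, then interpolation and one singular vector computation give $\hat f$ with $\operatorname{dist}(\hat f,f)\le C\epsilon/\|f\|$. The constant $C$ depends only on the sample points.*

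Every $\alpha\notin\pi\mathbb Q$ satisfies the hypotheses, so part (a) contains the injectivity theorem of [BH].

### 1.3 Earlier proofs and what is new

**Stability.** The proof in [BH] is a chain of seven statements. It estimates the number and the power sums of the roots inside the disk by contour integrals, and follows the errors through Newton's identities. It then repeats this for the outer roots, multiplies the two factors and normalizes.

The sequel [BH2] treats all nonzero signals, using a different frame of $6d-3$ vectors. It first finds a rotated grid on which $f$ is bounded below, by studying the roots of all truncations of $f$. It then bounds the errors by induction along that grid. Its constants are explicit, and it requires small noise.

The shortest earlier route I know to a linear error bound for (1) combines two results. The exact data determine $|f|$ and $|f'|$ on $\mathbb T$, so they determine $f$ up to phase by a theorem of Philipp [Ph]. Injectivity then implies Lipschitz stability, by an analysis of the rank-two matrices $ff^*-gg^*$; see Balan [Ba] and Balan–Zou [BZ]. This shows that *some* decoder satisfies a bound of the form in Theorem 1(b), but it supplies neither an efficient decoder nor an explicit constant.

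The proof below uses Parseval's identity, the quotient rule and a short lemma of linear algebra. It needs no root analysis, induction, choice of grid or lifting to matrices. It never divides by a noisy quantity, which is why it needs no noise threshold.

**Injectivity.** The proof in [BH] uses Jaming's argument on orbits of zeros [Ja]. Perez [Pe] extended Jaming's result. The simplest earlier argument I know is that of Chalendar and Partington [CP], who remove common zeros, expand $f/g$ at a crossing point, and use the fact that a nonconstant holomorphic map multiplies angles by an integer. Other injective frames of size $4d-4$, with noiseless algorithms, appear in [FMNW] and [Ph].

Our proof compares one coefficient in a polynomial identity. The argument of [CP] is already short, so for injectivity alone our gain is in prerequisites rather than length. Our argument also gives a stable algorithm. Fickus, Mixon, Nelson and Wang [FMNW] had remarked that it was unclear whether recovery from this frame is algorithmically feasible.

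**Credit.** Interpolation, polarization and the Möbius substitution are used as in [BH]. The identity $fg'=f'g$ appears in Philipp's uniqueness proof, and the product $FF^*$ of Section 3 appears in Jaming's. Recovering a signal as the null vector of a matrix built from the data is the idea of the cross-relation method [XLTK] and of the kernel method of [BH2]; see also [FUCB]. A Poincaré inequality is applied to a quotient of signals in [ADGY]. Lemma 3 is a standard type of singular vector perturbation bound.

What is new, to my knowledge, is the use of equations (6) and (7) as linear reconstruction equations on all of $P$. This gives the short proofs, the bound in Theorem 1(a), and the fact that one singular vector stably recovers every nonzero signal from either frame. No result from the references is used in the proofs.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $L,\tilde L$ be linear maps from $P$ to a normed space, with operator norm $\|\tilde L-L\|\le\eta$. Suppose that $f\neq0$, $Lf=0$, and*
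$$\|h\|\le K\|Lh\|\quad\text{for all }h\in P\text{ with }h\perp f. \tag{4}$$
*Let $u$ minimize $\|\tilde Lu\|$ among unit vectors, and let $s\ge0$ satisfy $\bigl|s^2-\|f\|^2\bigr|\le\delta$. Then*
$$\operatorname{dist}(su,f)\le \frac{\delta}{\|f\|}+3K\eta\|f\|.$$

*Proof.* Let $e=f/\|f\|$. After multiplying $u$ by a unimodular number, write $u=te+h$ with $0\le t\le1$ and $h\perp f$. By minimality,
$$\|Lh\|=\|Lu\|\le\|\tilde Lu\|+\eta\le\|\tilde Le\|+\eta\le2\eta .$$
Hence $\|u-e\|^2=2(1-t)\le2(1-t^2)=2\|h\|^2\le(3K\eta)^2$. Finally,
$$\|su-f\|\le\bigl|s-\|f\|\bigr|+\|f\|\,\|u-e\|,$$
and the first term is at most $\delta/(s+\|f\|)\le\delta/\|f\|$. ∎

**The data.** On $\mathbb T$, put $A=|f|^2$ and $B=f'\bar f$. Both are trigonometric polynomials of degree less than $d$. Since
$$\frac13\sum_{j=1}^3\nu^{-j}|a+\nu^jb|^2=b\bar a\qquad(a,b\in\mathbb C),$$
the differences $\tilde A-A$ and $\tilde B-B$ have modulus at most $\epsilon$ at each $\omega^l$. Every trigonometric polynomial $T$ of degree less than $d$ satisfies the discrete Parseval identity $\|T\|^2=\frac1N\sum_l|T(\omega^l)|^2$. Applying it to these two differences and to $f$ gives
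$$\|\tilde A-A\|\le\epsilon,\qquad\|\tilde B-B\|\le\epsilon,\qquad\bigl|s^2-\|f\|^2\bigr|\le\epsilon. \tag{5}$$

**The equation.** For $g=\sum_k g_kz^k\in P$, put $\tilde Lg=\tilde Ag'-\tilde Bg$ and
$$Lg=Ag'-Bg=|f|^2f\cdot(g/f)'. \tag{6}$$
The last equality is the quotient rule, and holds on $\mathbb T$ wherever $f\ne0$. Clearly $Lf=0$. By (5) and Cauchy–Schwarz,
$$\|(\tilde L-L)g\|\le\epsilon\bigl(\max_{\mathbb T}|g'|+\max_{\mathbb T}|g|\bigr)\le\epsilon\sum_{k<d}(k+1)|g_k|\le d^{3/2}\epsilon\,\|g\|.$$
So we may take $\eta=d^{3/2}\epsilon$ and $\delta=\epsilon$ in Lemma 3. It remains to find $K$.

**Part (a).** Let $h\perp f$, and let $c$ be the mean of $h/f$ on $\mathbb T$. Then
$$\|h\|\le\|h-cf\|\le M\,\|h/f-c\|\le M\,\|(h/f)'\|\le\frac{M}{m^3}\,\|Lh\|.$$
The first inequality is Pythagoras, and the last is (6). The third is Wirtinger's inequality, which follows from Parseval because differentiation along $\mathbb T$ multiplies the $k$th Fourier coefficient by $ik$.

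Thus (4) holds with $K=M/m^3$. Since $m\le\|f\|\le M$, Lemma 3 gives
$$\operatorname{dist}(\hat f,f)\le\frac{\epsilon}{m}+\frac{3d^{3/2}M^2}{m^3}\,\epsilon\le\frac{4d^{3/2}M^2}{m^3}\,\epsilon .$$
This proves (a), and with it the stability theorem of [BH].

**Part (b).** Write $L_f$ for $L$. If $f,h$ are orthonormal, then the rational function $h/f$ is not constant, so $L_fh\ne0$ by (6). The continuous function $(f,h)\mapsto\|L_fh\|$ therefore has a minimum $\sigma_d>0$ on the compact set of orthonormal pairs. Since $L_{cf}=|c|^2L_f$, condition (4) holds for every $f\ne0$ with $K=1/(\sigma_d\|f\|^2)$. Lemma 3 gives (b) with $C_d=1+3d^{3/2}/\sigma_d$. ∎

## 3. Proof of Theorem 2

Part (a) is independent of Section 2.

**The data.** On any circle, $|f|^2$ is a trigonometric polynomial of degree less than $d$ in the angle. It is therefore determined, linearly, by its values at any $N$ distinct points. So the measurements give $|f|^2$ on $S_\alpha$, in particular at $1$ and $\omega$, and hence also on $\mathbb T$. They thus determine $\|f\|$, and we may assume $f\ne0$.

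For $f,g\in P$, write
$$F(w)=(w-1)^{d-1}f(\phi(w)),\qquad G(w)=(w-1)^{d-1}g(\phi(w)).$$
This substitution is an injective linear map of $P$ to itself, hence a bijection. The map $\phi$ sends $e^{i\alpha}\mathbb R$ into $S_\alpha$. It sends $e^{i\pi/N}\mathbb R$ into $\mathbb T$, since the points of that line are equidistant from $1$ and $\omega$. So we know $|F|^2$ on both lines.

Let $F^*$ be $F$ with its coefficients conjugated, and put $q=e^{2i\alpha}$. On a line $e^{i\theta}\mathbb R$ we have $w=e^{2i\theta}\bar w$, and so $|F(w)|^2=F(e^{2i\theta}\bar w)F^*(\bar w)$. Therefore the measurements determine the two polynomials
$$A(x)=F(\omega x)F^*(x),\qquad B(x)=F(qx)F^*(x).$$

**The equation.** Define a linear map on $P$ by
$$
\begin{aligned}
(Lg)(x)&=A(x)G(qx)-B(x)G(\omega x)\\
&=F^*(x)\bigl[F(\omega x)G(qx)-F(qx)G(\omega x)\bigr].
\end{aligned}\tag{7}
$$
Clearly $Lf=0$. Suppose that $Lg=0$ and $g\ne0$, and let $ax^j$ and $bx^k$ be the leading terms of $F$ and $G$. The bracket vanishes identically, and its coefficient of $x^{j+k}$ is
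$$ab\,(\omega^jq^k-q^j\omega^k).$$
So $(q/\omega)^{k-j}=1$, and (3) forces $k=j$. Every nonzero solution $G$ thus has the same degree as $F$. But $G-(b/a)F$ is a solution of smaller degree, so it is zero. Hence $\ker L=\mathbb Cf$.

**Part (a).** The measurements determine $L$, hence the line $\mathbb Cf$. They also determine $\|f\|$. This proves (a).

**Part (b).** Compute $A$ and $B$, which have degree less than $N$, by Lagrange interpolation from the values of $|F|^2$ at $N$ fixed points on each line. Then $L$ and $\|f\|^2$ are fixed linear functions of the measurements.

Apply the same functions to the noisy measurements, replacing a negative estimate of $\|f\|^2$ by zero. This gives $\tilde L$ and $s\ge0$ with
$$\|\tilde L-L\|\le C'\epsilon,\qquad\bigl|s^2-\|f\|^2\bigr|\le C'\epsilon,$$
where $C'$ is independent of $f$ and $\epsilon$.

The map $L=L_f$ is continuous in $f$, has kernel $\mathbb Cf$, and satisfies $L_{cf}=|c|^2L_f$. As in the proof of Theorem 1(b), compactness gives (4) with $K=1/(\sigma\|f\|^2)$, where $\sigma>0$ is independent of $f$. Let $\hat f=su$, where $u$ is a unit vector minimizing $\|\tilde Lu\|$. Lemma 3 proves (b) with $C=C'(1+3/\sigma)$. ∎

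**Remark.** Balan [Ba] noted that, for fixed $d$, only finitely many angles modulo $\pi$ need to be excluded. Condition (3) identifies them exactly. If it fails for some $k$, then $(e^{-i\alpha}w)^k$ is real on both lines. The non-proportional polynomials
$$F_\pm(w)=1\pm i(e^{-i\alpha}w)^k$$
then have equal moduli there. The corresponding $f_\pm\in P$ have equal moduli on both circles, including at the point $1$ by continuity.
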